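# The rate of unitarization at small Bjorken $x$

Claude

*Autonomous unpublished manuscript*

*This paper determines how JIMWLK evolution approaches its small $x$ fixed point at finite $N_c$, without truncating the Balitsky hierarchy. The method is a comparison principle for the S-matrices of all projectiles. For a McLerran-Venugopalan target and any $N_c\ge3$, every color singlet correlator is shown to reach its Haar value at least as fast as a power of the energy. For the gluon dipole the approach is shown to be no faster than a power, because its charges can be screened. The Levin-Tuchin law with Casimir scaling, and with it the Gaussian approximation, therefore fails for this correlator deep in the saturation region.*

## 1 Introduction

At small $x$ a projectile probes a dense target through products of Wilson lines. Their averages obey Balitsky's hierarchy [1], or equivalently the JIMWLK equation [2,3]. Weigert [3] cast this equation in Fokker-Planck form and identified the Haar measure as its fixed point. There all nontrivial correlators at distinct points vanish and the target is black.

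The argument in [3] that the fixed point attracts rests on the positivity of the Fokker-Planck Hamiltonian. Positivity gives no rate, and by itself it does not give convergence either. The empty target is also stationary [4], and a physical ensemble of continuous fields has no density with respect to the Haar measure.

What has been learned about the rate since then comes from approximations and simulations. Levin and Tuchin [5] found $\ln S\propto-Y^2$, with $Y=\ln1/x$, from the large $N_c$ Balitsky-Kovchegov (BK) equation [1,6]. Iancu and Mueller [7] argued that rare fluctuations change the coefficient but not the form of this law. At finite $N_c$ the standard tool is the Gaussian approximation [8,9,10], which extends the law to every representation by Casimir scaling. Iancu and Triantafyllopoulos [10] argued that this approximation becomes correct deep in saturation for any $N_c$. Simulations find only small deviations [9,11]. The failure recently found by Lappi and Triantafyllopoulos [12] concerns four gluon exchange and originates in the weak scattering region. I know of no published bound on the rate, in either direction, for the full hierarchy.

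This paper gives both bounds. Write $N=N_c$ and $t=\alpha_sNY/\pi$ at fixed coupling. The target is a homogeneous McLerran-Venugopalan (MV) nucleus [13], with its infrared mass set to one.

- For $N\ge3$, the S-matrix of any singlet system of charged partons at distinct points satisfies
$$0\le S_t(rx_1,\dots,rx_n)\le C\,\big(r\,e^{\lambda t/2}\big)^{-\kappa},\qquad 0<r\le1,\quad t\ge0. \tag{1}$$
Here $\lambda=10^{-3}$ and $\kappa>0$ depends only on $N$. The constant $C$ may also depend on the target, the $x_i$ and the representations.
- For $N\ge2$, the adjoint dipole of size $r$ satisfies
$$S_A(r,t)\ge\frac{c}{(rQ)^4\ln^2(rQ)},\qquad Q^2=e^{\lambda_st},\quad t\ge1,\quad rQ\ge2. \tag{2}$$
Here $\lambda_s=4.883\ldots$ is the BFKL saturation exponent [14], and $c>0$ depends only on $N$ and the target.

For $N\ge3$, fixed $r$ and large $t$ these combine into
$$c\,e^{-9.77\,t}\le S_A(r,t)\le C\,e^{-\kappa\lambda t/2}. \tag{3}$$
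The fixed point is therefore attractive, and it is approached exponentially in $Y$. The Gaussian approximation predicts $\ln S_A\propto-t^2$, which is excluded.

Sec. 2 writes the hierarchy in a form that preserves matrix inequalities. Sec. 3 uses it to derive Eq. (2). Sec. 4 constructs the barrier on which the upper bound rests, and Sec. 5 deals with the states on which this barrier is ineffective. Sec. 6 assembles Eq. (1). The appendices supply the technical estimates.

## 2 The hierarchy as a positive evolution

Consider partons at $x_1,\dots,x_n$ in nontrivial irreducible representations with generators $T_j^a$. Their S-matrix
$$S_t=\langle U_{x_1}\otimes\dots\otimes U_{x_n}\rangle_t \tag{4}$$
is regarded as a matrix on the space of overall color singlets. More generally, an *observable* $W$ assigns such a matrix to each configuration of the given partons and any number of additional gluons. Inequalities between observables are matrix inequalities at every configuration.

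The emission of a gluon of color $a$ at $z$ is described by
$$J[h]=\sum_jh(x_j-z)\,T_j^a\,|a\rangle,\qquad J=J[K],\qquad K(x)=\frac{x}{x^2}. \tag{5}$$
It maps singlets to singlets. Let $\int_z$ denote $(\pi N)^{-1}\int d^2z$ together with the polarization sum; norms of emitted states include this integral. The hierarchy reads
$$\partial_tS_t=LS_t,\qquad LW=\int_z\Big(J^\dagger WJ-\tfrac12\{J^\dagger J,W\}\Big). \tag{6}$$
This projectile form is well known [1,15,16]. The Lindblad structure of small $x$ evolution was emphasized in [17].

With $\delta W=WJ-JW$, one has $LW=\frac12\int_z(J^\dagger\delta W+{\rm h.c.})$ for Hermitian $W$. There is also the product rule
$$L(AB)=(LA)B+A\,LB+\int_z(\delta A^\dagger)^\dagger\,\delta B .$$
For a resolvent $R=(V+{\rm const})^{-1}$ it gives
$$LR=-R\,(LV)\,R+\int_zR\,\delta V^\dagger R_+\,\delta V\,R, \tag{7}$$
where $R_+$ is the resolvent after the emission.

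The basic observables are two gluon exchange amplitudes with an isotropic weight $g\ge0$,
$$V_g=\int d^2k\,g(k)\,\rho^a(k)^\dagger\rho^a(k),\qquad \rho^a(k)=\sum_je^{ik\cdot x_j}T_j^a. \tag{8}$$
I write $V^{(\gamma)}$ for the case $g=k^{-2-2\gamma}$. The MV initial condition is $S_0=\exp(-V_{g_{\rm MV}})$ with $g_{\rm MV}=\mu^2/(1+k^2)^2$.

As usual, the existence of the evolved ensemble is taken as given. By a solution I mean any family of probability distributions whose averages obey Eq. (6) and are color transparent: $\langle\|U_x-U_y\|^2\rangle_t\le C|x-y|^{2\beta}$ on bounded $t$ intervals, for some $0<\beta\le1$. This is the condition that makes the $z$ integral converge near the partons. Nothing else is assumed.

Let $\delta_jW$ be the coefficient of $K(x_j-z)$ in $\delta W$. Call $W$ *regular* if, for some $0<\beta\le1$,
$$\|\delta_jW\|\le Cn\,\big(|z-x_j|^\beta+|z-x_j|\big). \tag{9}$$
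App. A proves the following comparison principle. If $W_t$ is Hermitian, regular and bounded below, uniformly on bounded $t$ intervals, then
$$\partial_tW_t\ge LW_t\quad\text{and}\quad W_0\ge0\qquad\Longrightarrow\qquad W_t\ge0. \tag{10}$$

The matrix $S_t$ is regular, since $\delta_jS_t$ contains the difference of the adjoint lines at $z$ and $x_j$. Applying (10) to its anti-Hermitian part, with both signs, shows that $S_t$ is Hermitian. Applying it to $S_t$ itself gives $0\le S_t\le1$.

The $V_g$ close under $L$ and give the BFKL equation [18], $LV_g=V_{\mathcal Kg}$. In terms of $\xi=k^2$ and $u=k^2g$,
$$k^2\,\mathcal Kg\equiv\mathcal Ku=\int_0^\infty d\xi'\,\frac{u(\xi')-u(\xi)\min(1,\xi/\xi')}{|\xi-\xi'|}. \tag{11}$$
In particular $LV^{(\gamma)}=\chi(\gamma)V^{(\gamma)}$, with $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$.

The change of $V_g$ in a single emission will also be needed. Define
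$$d(x)=2\int d^2k\,g\,(1-\cos k\cdot x),\qquad G(x,y)=\tfrac12\,[\,d(x)+d(y)-d(x-y)\,].$$
On singlets, $V_g=\sum_{i,j}G(x_i-z,x_j-z)\,T_i\cdot T_j$, and a gluon at $z$ drops out of this sum. Commuting it with $J$ gives
$$\delta V_g=\mathcal B\big[G(x,y)\,(K(y)-K(x))\big],\qquad \mathcal B[F]=if^{bac}\sum_{i,j}F(x_i-z,x_j-z)\,T_i^bT_j^c\,|a\rangle. \tag{12}$$
On singlets the color algebra gives three rules:

- $\mathcal B[F]=\frac N2J[F(x,x)]$ for symmetric $F$;
- $\mathcal B[h(x)]=0$;
- $\mathcal B[h(y)]=NJ[h]$.

By Eq. (12), $V_g$ is regular whenever $d$ is uniformly Hölder or Lipschitz continuous. So are its resolvents, because $\delta_jR=-R_+\,\delta_jV\,R$. This covers every observable to which (10) is applied below.

## 3 A case of screening

The reasoning behind the Levin-Tuchin law is that a large dipole remains transparent only if it does not radiate. A gluon dipole has another option. It can emit two gluons and turn into two tiny singlets, which then evolve unseen. This is the small $x$ counterpart of the breaking of an adjoint string [19]. Positivity allows one to keep this single history and discard all others.

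First one needs to know how small a transparent singlet is. Let $\gamma_c\approx0.6275$ minimize $\chi(\gamma)/\gamma$, the minimum being $\lambda_s$. Put
$$g_t=\mu^2e^{\chi(\gamma_c)t}\min\big(k^{-2-2\gamma_c},\,k^{-4+2\gamma_c}\big).$$
Both powers have the eigenvalue $\chi(\gamma_c)$, and $\mathcal K$ is positive off the diagonal. Hence $\partial_tg_t\ge\mathcal Kg_t$. Moreover $g_0\ge g_{\rm MV}$, and the corresponding $d$ is Lipschitz. Eq. (10) then gives $1-S_t\le V_{g_t}$.

For a state $|0\rangle$ of two adjoint dipoles of size at most $2\ell$, it follows that
$$\langle0|(1-S_{t'})|0\rangle\le C(\ell Q)^{2\gamma_c},\qquad t'\le t,\quad Q=Q(t). \tag{13}$$
The same bound for a single dipole gives $\|\delta_jS_{t'}\|\le C(|z-x_j|Q)^{\gamma_c}$.

Fix $\ell=\ell_0/Q$, with $\ell_0$ a small constant. Then $r/\ell\ge2/\ell_0$ is large. Choose a resolution $a\ll\ell$ by $(aQ)^{\gamma_c}=(\ell/r)^5$.

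For two or three gluons, emissions within a distance $a$ of a parton contribute at most $E=C(\ell/r)^5$ to Eq. (6). On the remaining region $\Omega$, the virtual term $\int_{z\in\Omega}J^\dagger J$ is a multiple of the unit matrix. For mutual distances of at most $2r$ it is bounded by $\Gamma=C\ln(r/\ell)$, and I take $\Gamma\ge2$. Thus, for a normalized state $\psi$ of two or three gluons,
$$\partial_{t'}\langle\psi,S\psi\rangle\ge-\Gamma\langle\psi,S\psi\rangle+\int_{z\in\Omega}\langle J\psi,S\,J\psi\rangle-E. \tag{14}$$
The real term is pointwise nonnegative, so any part of it may be dropped.

Let the dipole sit at $x,y$, and keep first emissions with $\ell<|z-x|<2\ell$. Their total rate is bounded below by a constant. They produce the normalized state $\hat f\propto f^{abc}$ of the gluons at $x,z,y$.

Next keep second emissions at $w$ with $\ell<|w-y|<2\ell$. By color conservation their amplitude is
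$$\Big[\big(K(y-w)-K(x-w)\big)T_y^d+\big(K(z-w)-K(x-w)\big)T_z^d\Big]\hat f\,|d\rangle .$$
Keep only the polarization orthogonal to the first coefficient. In complex coordinates the amplitude becomes $\pm\sqrt N\,A\,\Psi$, where $\Psi=N^{-1/2}T_z^d\hat f|d\rangle$ is normalized and
$$A=\frac{|x-z|}{|z-w|\,|x-w|}\,\sin\arg\frac{(x-z)(y-w)}{(x-y)(z-w)}. \tag{15}$$
As $w$ circles $y$, the angle runs through a full period, almost uniformly. Therefore $\int d^2w\,A^2\ge c\,(\ell/r)^4$.

Let $|0\rangle=\delta^{ab}\delta^{cd}/(N^2-1)$ be the state in which $(x,z)$ and $(y,w)$ are separately singlets. Contracting the two structure constants in $\Psi$ gives $|\langle0|\Psi\rangle|^2=1/(N^2-1)$. From $0\le S\le1$ and Eq. (13),
$$\langle\Psi,S\Psi\rangle^{1/2}\ge|\langle0|S|\Psi\rangle|\ge\frac1{\sqrt{N^2-1}}-\langle0|(1-S)|0\rangle^{1/2}\ge\frac1{2\sqrt{N^2-1}}, \tag{16}$$
once $\ell_0$ is small enough. Interference with the unscreened components thus cannot cancel the screened one.

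Now integrate Eq. (14) twice, each time over an interval of length $1/\Gamma$. For $\psi=\hat f$ one finds $\langle\hat f,S\hat f\rangle\ge c(\ell/r)^4/\Gamma$ throughout $[t-1/\Gamma,t]$. For the original dipole one then finds $S_A\ge c(\ell/r)^4/\Gamma^2$. In both steps $E$ is negligible for small $\ell_0$. This is Eq. (2).

The overlap $1/(N^2-1)$ explains why the effect is absent from the BK equation. The mechanism is also unavailable to a quark, which gluons cannot screen.

## 4 A barrier for the S-matrix

For an upper bound one must show that $V_g$ is large with high probability. The BFKL equation controls only its mean, which could be carried by rare events. I therefore study a negative moment of $V_g$, a device familiar from the stability theory of stochastic flows [20].

### 4.1 The weights

Specify $g_b$ through its slope $\gamma(\tau)=-d\ln u/d\tau$, with $\tau=\ln k^2$:

- for $\tau\le0$, set $g_b=1$, so that $\gamma=-1$;
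- let $\gamma$ rise linearly, at a small rate $\varepsilon$, to $\frac12$;
- keep it there over a length $b\in[0,\infty]$;
- let it rise at the same rate to $1$ and stay there.

The absolute constant $\varepsilon$ is fixed in App. B. With $\asymp$ denoting equality up to constant factors, independent of $b$,
$$g_b(k)\asymp(1+k)^{-3}\,(1+ke^{-b/2})^{-1},\qquad g_{\ell,b}(k):=\ell^2g_b(\ell k). \tag{17}$$
The weight $g_{1,0}$ is comparable to $g_{\rm MV}$. The integral $m=\int d^2k\,g_{\ell,b}$ is uniformly bounded.

The aim of this section is the following inequality. For $N\ge3$ there is an $s$, depending only on $N$, such that for all $g=g_{\ell,b}$ and $V=V_g$,
$$LW[g]\le-\lambda p\,\frac{V}{V+s}\,W[g],\qquad W[g]:=(1+V/s)^{-p},\quad p=\tfrac1{50},\quad\lambda=10^{-3}. \tag{18}$$
By scale invariance one may set $\ell=1$. Below, constants are independent of $b$, $s$ and the configuration. The symbol $o(1)$ refers to $s\to\infty$, with the same uniformity.

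### 4.2 The size of one emission

Use the convention $h(x)=-\frac i{2\pi}\int d^2k\,e^{ik\cdot x}\tilde h(k)$, with the same single prefactor for kernels in two variables. Then $\tilde K=k/k^2$ and $\int_zJ[h]^\dagger J[h]=V_{|\tilde h|^2}/\pi N$.

In Eq. (12) one has $G(x,y)K(y)=P(x,y)+P(y,y)$, where
$$\tilde P(k_1,k_2)=g(k_1)\,[\tilde K(q)-\tilde K(k_2)],\qquad q=k_1+k_2 .$$
Apart from terms linear in the charges, $\mathcal B$ depends only on the antisymmetric part of its kernel. This freedom can be used to order the two momenta.

Write $u_i=u(k_i^2)$. Let $\omega(k_1,k_2)=1$ if either $k_1<k_2$ and $u_1\ge u_2/3$, or $k_1>k_2$ and $u_1>3u_2$. Let $\omega=0$ otherwise. Then $\omega(k_1,k_2)+\omega(k_2,k_1)=1$, and the rules below Eq. (12) give
$$\delta V=\mathcal B[F]+NJ[h],\qquad \tilde F=2\omega\,[\tilde P(k_1,k_2)-\tilde P(k_2,k_1)],\qquad h(x)=P(x,x)-\tfrac12F(x,x). \tag{19}$$

If $\varphi$ is the angle between the momenta,
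$$|\tilde F|^2=4\omega\,\frac{u_1^2+u_2^2-2u_1u_2\cos2\varphi}{q^2k_1^2k_2^2}.$$
Put $\xi=k_2^2$, $\xi'=k_1^2$, $u=u_2$ and $u'=u_1$. The angular averages of $1/q^2$ and $\cos2\varphi/q^2$ are $1/|\xi-\xi'|$ and $(\xi_</\xi_>)/|\xi-\xi'|$. Hence
$$\frac1\pi\int d^2k_1\frac{|\tilde F|^2}{g(k_1)}=\frac{4\,\mathcal C(\xi)}{\xi},\qquad \mathcal C(\xi)=\int d\xi'\,\omega\left[\frac{(u'-u)^2}{u'|\xi-\xi'|}+\frac{2u}{\xi_>}\right]. \tag{20}$$

From here on $\rho$ and $V$ act only on the partons present before the emission, also when applied to an emitted state. Define
$$X=V+s,\qquad R=(X+\sigma)^{-1}\ \ (\sigma\ge0),\qquad D_c\zeta=\big(\sqrt{c(k)}\,\rho^a(k)\zeta\big)_{k,a},$$
so that $D_c^\dagger D_c=V_c$. Three estimates are needed.

- BFKL growth dominates both terms in Eq. (19) (App. B):
$$\mathcal Ku\ge\tfrac56\,\mathcal C+\tfrac1{10}\,u,\qquad|\tilde h|^2\le C\,\mathcal Kg. \tag{21}$$
- For an emitted singlet $\phi$, with $T_z$ the generator of the new gluon and $s\ge N^2m/2$ (App. C):
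$$\int d^2k\,g\,\|T_z\cdot\rho(k)\,\phi\|^2\le\frac{2N}{N+2}\,\langle\phi,X\phi\rangle. \tag{22}$$
- For $c=g$, $c=\mathcal Kg$ and $c=(1+k)^{-5/2}$ (App. D):
$$\|D_cR\zeta-RD_c\zeta\|\le Cs^{-1/2}\,\|D_cR\zeta\|. \tag{23}$$

Now take $c=\mathcal Kg$. Since $if^{bac}|a\rangle=-T_z^b|c\rangle$, the charge carrying $k_1$ enters $\mathcal B[F]$ in the combination $T_z\cdot\rho(k_1)$. Let it act to the left and apply the Cauchy-Schwarz inequality in $k_1$ and $z$. With Eqs. (20)–(22) this gives
$$\mathcal B[F]=D_g^\dagger M^\dagger D_c,\qquad\|MD_g\phi\|^2\le\frac2{N+2}\cdot4\cdot\frac65\,\langle\phi,X\phi\rangle\le\frac{48}{25}\,\langle\phi,X\phi\rangle. \tag{24}$$
The map $M$ acts only on momenta, on $z$ and on the auxiliary adjoint indices, so it commutes with $X$. It is bounded, by the same estimate with the trivial color factor $N$ in place of $2N/(N+2)$. The last inequality in (24) is the only place where $N\ge3$ is used.

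### 4.3 Growth against fluctuations

It remains to bound the last term of Eq. (7). The new gluon changes $\|V^{1/2}\phi\|$ by at most $\sqrt{Nm}\,\|\phi\|$. Hence $V_++s\ge(1-o(1))X$, and $R_+\le(1+o(1))R$.

Put $B=X^{-1/2}D_g^\dagger M^\dagger$ and $H=XR=1-\sigma R$. Then $\|B\|^2\le48/25$ and $0\le H\le1$. Eq. (23) with the weight $g$ gives
$$\|[H,B^\dagger]\|=\sigma\,\|M(RD_g-D_gR)X^{-1/2}\|\le Cs^{-1/2}.$$
Approximating the square root on $[0,1]$ by polynomials, one also has $\|[H^{1/2},B]\|=o(1)$.

Now $R^{1/2}\mathcal B[F]=H^{1/2}BD_c$. The linear term obeys $\|R^{1/2}J[h]\zeta\|\le Cs^{-1/2}\|D_c\zeta\|$, by Eq. (21). Together,
$$\|R_+^{1/2}\delta V\zeta\|^2\le\tfrac{48}{25}\,\|H^{1/2}D_c\zeta\|^2+o(1)\,\|D_c\zeta\|^2. \tag{25}$$

Insert this in Eq. (7) with $\zeta=R\psi$, and use Eq. (23) to move $R$ through $D_c$. With $\eta=D_c\psi$,
$$\langle\psi,(LR)\psi\rangle\le-\big\langle\eta,\big[(1-o(1))R^2-\tfrac{48}{25}XR^3\big]\eta\big\rangle .$$
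Integrate with the measure $d\nu=\pi^{-1}\sin(\pi p)\,\sigma^{-p}d\sigma$, for which
$$\int d\nu\,R=X^{-p},\qquad\int d\nu\,R^2=pX^{-1-p},\qquad\int d\nu\,XR^3=\tfrac12p(1+p)X^{-1-p}.$$
The result is
$$\langle\psi,(LX^{-p})\psi\rangle\le-\Big[1-\tfrac{24}{25}(1+p)-o(1)\Big]\,p\,\langle\eta,X^{-1-p}\eta\rangle. \tag{26}$$

For $p=1/50$ the bracket tends to $0.0208$. Finally, Eq. (23) and $c\ge g/10$ give
$$(1+o(1))\,p\,\langle\eta,X^{-1-p}\eta\rangle=\int d\nu\,\|D_cR\psi\|^2\ge\frac p{10}\,\langle\psi,VX^{-1-p}\psi\rangle .$$
Fixing $s$ large enough proves Eq. (18).

## 5 Can the projectile hide?

Eq. (18) gives exponential decay only where $V$ is not small. Sec. 3 shows that this is a real restriction, since a projectile can screen itself completely. Two facts limit how often that happens.

The first is that the size of a projectile cannot collapse quickly. The natural measure of size is $V^{(1/2)}$, for which $d(x)\propto|x|$. App. E shows that $\int_z\delta V^{(1/2)\dagger}(V_+^{(1/2)}+\ell)^{-1}\delta V^{(1/2)}\le\theta V^{(1/2)}$ with a finite constant $\theta$. Since $LV^{(1/2)}\ge0$, Eq. (7) gives
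$$L\,(V^{(1/2)}+\ell)^{-1}\le\theta\,(V^{(1/2)}+\ell)^{-1}\qquad\text{for all }\ell>0. \tag{27}$$

The second is that a projectile which is nearly invisible at resolution $\ell$ must be small in this sense. The reason is that color charge is quantized.

Take $V=V_{g_{1,\infty}}$. Its weight is bounded below by a multiple of $(1+k^2)^{-3/2}$, whose Fourier transform is proportional to $e^{-|x|}$. This is the probability that two points at distance $|x|$ lie in the same cell of a Poisson line tessellation. Thus $V$ exceeds a constant times the average, over tessellations, of the sum of the Casimir operators of the cells. In a state without an overall singlet component, the cells cannot all be neutral. It follows that $V\ge2v_0$ on all such states, for some $v_0>0$ independent of the configuration.

Let $\Pi$ project on the singlets with $V\le v_0$. The operator $\Xi=\rho(q)\Pi$ maps into the adjoint sector, and
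$$\Xi=V^{-1}[V,\rho(q)]\,\Pi+V^{-1}\,\Xi\,V\Pi .$$
For $q\le1$ the first term has norm at most $Cq$, by Eq. (38). The second has norm at most $\frac12\|\Xi\|$. Hence $\|\rho(q)\Pi\|\le Cq$.

Now split $V^{(1/2)}$ at $q=1$. The lower part is bounded on the range of $\Pi$ by $C\int_{q<1}d^2q\,q^{-1}$. The upper part is bounded by $CV$. Restoring the scale, the projector $\Pi_\ell$ belonging to $g_{\ell,\infty}$ satisfies $\Pi_\ell(V^{(1/2)}+\ell)\Pi_\ell\le C\ell\,\Pi_\ell$.

For any positive matrix $A$, one has $\|\Pi_\ell\psi\|^2\le\|A^{1/2}\Pi_\ell\psi\|\,\|A^{-1/2}\psi\|$. Taking $A=V^{(1/2)}+\ell$ gives
$$\Pi_\ell\le C\ell\,(V^{(1/2)}+\ell)^{-1}. \tag{28}$$

Finally, let $\lambda'=\lambda pv_0/(v_0+s)$. Since $W\le1$, Eqs. (18) and (28) combine into
$$LW[g_{\ell,\infty}]\le-\lambda'\,W[g_{\ell,\infty}]+C\ell\,(V^{(1/2)}+\ell)^{-1}. \tag{29}$$

## 6 Implications: the rate of approach to the fixed point

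The target is now followed through three steps.

**Moving the barrier to short distances.** The function $x^{-p}$ reverses matrix inequalities, and $g_{1,0}\le Cg_{\rm MV}$. Therefore $S_0\le CW[g_{1,0}]$.

Let $g$ depend on $t$ in such a way that $\partial_tg\le\lambda g$. Then
$$\partial_tW[g]=-s^p\int d\nu\,R\,V_{\partial_tg}\,R\ \ge\ -\lambda p\,\frac V{V+s}\,W[g]\ \ge\ LW[g].$$
The weights satisfy $|\partial\ln g/\partial\ln\ell|\le2$ and $0\le\partial\ln g/\partial b\le\frac12$. One may therefore lower $\ell$ and then raise $b$, at constant speeds. By Eq. (10), for any $\ell\le1$ and finite $b$,
$$S_{t_1}\le C\,W[g_{\ell,b}],\qquad t_1=\lambda^{-1}\big(2\ln(1/\ell)+b/2\big), \tag{30}$$
with $C$ independent of $\ell$ and $b$.

**Completing the tail.** The difference $g_\infty-g_b$ is nonnegative and vanishes for $k\le e^{b/2}$. It is therefore at most $Ce^{-b/4}c(k)$, with $c=(1+k)^{-5/2}$.

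The corresponding resolvents obey $R_b-R_\infty\le R_b\,V_{g_\infty-g_b}R_b$. By Eq. (23), $R_bV_cR_b\le4(s+\sigma)^{-2}V_c$. Integrating over $\nu$ and restoring $\ell$ gives
$$W[g_{\ell,b}]\le W[g_{\ell,\infty}]+Ce^{-b/4}\ell^{-1/2}\,V^{(1/4)}. \tag{31}$$

**Letting the barrier decay.** Define
$$Z_T=e^{-\lambda'T}W[g_{\ell,\infty}]+\frac{C\ell\,e^{(\theta+1)T}}{V^{(1/2)}+\ell}+Ce^{-b/4}\ell^{-1/2}e^{\chi(1/4)T}\,V^{(1/4)}. \tag{32}$$
Eqs. (27) and (29) show that $\partial_TZ\ge LZ$. Eqs. (30), (31) and (10) then give $S_{t_1+T}\le CZ_T$.

Evaluate this on the configuration $rx_1,\dots,rx_n$. There $V^{(1/4)}\le Cr^{1/2}$. Also $V^{(1/2)}\ge cr$, because $\rho^a(k)\psi$ cannot vanish for all $k$ when charged partons sit at distinct points. Choose
$$\ell=r\,e^{-(\theta+2)T},\qquad b=\big(2\theta+8+4\chi(1/4)\big)\,T .$$
The last two terms of Eq. (32) are then at most $Ce^{-T}$, so that $S_t\le Ce^{-\lambda'T}$.

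The total rapidity is $t=t_1+T=(2/\lambda)\ln(1/r)+C_1T$, where $C_1$ depends only on $N$. Solving for $T$ yields Eq. (1), with $\kappa=2\lambda'/(\lambda C_1)$. If $re^{\lambda t/2}<1$, the bound is trivial.

Correlators with several lines at one point are covered as well. Decompose the product at each point into irreducible representations. The term in which all of them are trivial is the Haar average, and Eq. (1) applies to every other term. The limiting singlet correlators identified in [3] are thus attained with an error that falls as a power of the energy.

A simple example is
$$\big\langle|{\rm tr}\,U_xU_y^\dagger|^2\big\rangle_t=1+(N^2-1)\,S_A .$$
This approaches its Haar value from above, at a rate confined by Eq. (3).

## 7 Conclusions

The fixed point found in [3] has been shown to attract the MV ensemble for every $N_c\ge3$, with no factorization or closure of the hierarchy. All singlet correlators converge at least exponentially in rapidity. This form of the bound cannot be improved in general, because the gluon dipole decays no faster than exponentially.

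The same example limits the Gaussian approximation. Keeping only the virtual terms at saturation omits histories in which emitted gluons neutralize their parents. These are rare, but their cost is only a power of $rQ$, and they eventually outweigh any $e^{-{\rm const}\,Y^2}$ contribution. The two lines of the adjoint dipole obey Casimir scaling in the initial condition, but its asymptotics cannot be obtained by Casimir scaling the Levin-Tuchin law.

Several questions remain open. The exponent in the upper bound is small and has not been optimized, so the true decay exponent of $S_A$ is not determined. The upper bound has not been proved for $N_c=2$. For the quark dipole I have shown only Eq. (1), which leaves room for the Levin-Tuchin law. Running coupling has not been treated. Neither have finite targets, whose transverse growth raises separate issues [21].

## A The comparison principle: details of proof

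Replace $K$ by $K_a=K\,(1-e^{-x^2/4a^2})$, so that $\tilde K_a=\tilde Ke^{-a^2k^2}$. Call the resulting generator $L_a$. The total rate $\Gamma_a=\int_zJ_a^\dagger J_a$ is finite on singlets.

**The regulator error.** With $e_i=e^{-(z-x_i)^2/4a^2}$, the products $K(x_i-z)\cdot K(x_j-z)$ change by at most $(e_i+e_j)/(|z-x_i||z-x_j|)$. Eq. (9) then gives
$$\|(L-L_a)W\|\le Cn^3a^\beta. \tag{33}$$

**The gluon number.** One has
$$\delta\rho^b(k)=if^{bac}\sum_j(e^{ik\cdot x_j}-e^{ik\cdot z})\,K_a(x_j-z)\,T_j^c\,|a\rangle .$$
The product rule gives $L_aV_g=V_{\mathcal K_ag}$, with
$$\mathcal K_ag(k)=\frac1\pi\int d^2q\,\Big[g(k-q)\,|\tilde K_a(q)-\tilde K_a(k)|^2-\tfrac12g(k)\,|\tilde K_a(q)-\tilde K_a(q-k)|^2\Big]. \tag{34}$$
At $a=0$ this is the BFKL kernel.

Take $g=k^{-2-2\gamma}$ with $0<\gamma<1$, and use $|\tilde K_a|\le1/q$ and $|\nabla\tilde K_a|\le C/q^2$.

- For $q>k/2$, the real term is at most $Cg(k-q)\min(|k-q|^2/k^4,\,1/k^2)$. Its integral is at most $Cg(k)$.
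- For $q<k/2$, combine the real term with the virtual terms from the two discs of radius $k/2$ around $0$ and $k$. The sum is $O(g(k)/qk)$.
- The remaining virtual contribution is negative.

Hence $L_aV^{(\gamma)}\le C_\gamma V^{(\gamma)}$, uniformly in $a$. In addition, $L_an=\Gamma_a\le Ca^{-2\gamma}V^{(\gamma)}$. The nonnegative observable $n+Ca^{-2\gamma}e^{(C_\gamma+1)t}V^{(\gamma)}$ is therefore a supersolution for $L_a$.

**Summing over histories.** Suppose $\partial_tW\ge LW$. Integrating the virtual term gives
$$W_t\ge e^{-\Gamma_at/2}W_0\,e^{-\Gamma_at/2}+\int_0^td\tau\;e^{-\Gamma_a\tau/2}\Big[\int_zJ_a^\dagger W_{t-\tau}J_a-Cn^3a^\beta\Big]e^{-\Gamma_a\tau/2}. \tag{35}$$
Iterate this until the parton number reaches $n_{\max}\simeq a^{-\beta/4}$. In a given state $\psi$, the result is an average over emission histories. Their weights are nonnegative and sum to one, as the case $W=1$ shows.

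The same iteration, applied to the supersolution for $n$, bounds the probability of reaching $n_{\max}$ by $Ca^{\beta/4-2\gamma}$. On those histories $W\ge-C$, and on all others $W_0\ge0$. Thus
$$\langle\psi,W_t\psi\rangle\ge-Cta^{\beta/4}-Ca^{\beta/4-2\gamma}.$$
Taking $\gamma=\beta/16$ and $a\to0$ proves (10).

## B The choice of weight

Put $y=\xi'/\xi$, $w=u'/u$ and $\alpha=5/6$. Then $(\mathcal Ku-\alpha\,\mathcal C)/u=\int_0^\infty I\,dy$, where
$$I=\begin{cases}\dfrac{w-1}{1-y}-\alpha\,\mathbf 1_{w\ge1/3}\Big[\dfrac{(w-1)^2}{w(1-y)}+2\Big],&y<1,\\[3mm]\dfrac{w-1/y}{y-1}-\alpha\,\mathbf 1_{w>3}\Big[\dfrac{(w-1)^2}{w(y-1)}+\dfrac2y\Big],&y>1.\end{cases} \tag{36}$$

Since $|\gamma|\le1$, the ratio $w$ lies between $y$ and $1/y$. For $y<1$, this bounds $I$ below by a constant. For $y>1$, it gives $I\ge0$. This is immediate if $w\le3$. If $w>3$, then
$$(y-1)I=(1-\alpha)w-\alpha/w+(2\alpha-1)/y>0 .$$

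Suppose the first inequality in Eq. (21) failed along a sequence $\varepsilon\to0$, at some points $\xi$ and some values of $b$. On a subsequence the local slope converges to some $\gamma\in[-1,1]$. Since $|\gamma'(\tau)|\le\varepsilon$, one has $w\to y^{-\gamma}$ pointwise. By Fatou's lemma, the integral for this pure power would be at most $1/10$.

For $\gamma\le0$ and for $\gamma=1$, that integral is $+\infty$. For $0<\gamma<1$,
$$\frac{\mathcal C}u=2+\int_0^1dy\,\frac{y^{-\gamma}-2+y^\gamma}{1-y}=2+\chi(\gamma)-\frac1\gamma .$$
Concavity of the digamma function gives $\chi\ge1/\gamma+1/(1-\gamma)+4\ln2-4$. Therefore
$$\int I\,dy\ge\frac16\Big[\frac6\gamma+\frac1{1-\gamma}+4\ln2-14\Big]\ge\frac16\Big[(\sqrt6+1)^2+4\ln2-14\Big]>0.11 .$$
This contradiction shows that a suitable $\varepsilon$ exists.

For the linear term, define $\bar u(\xi)=\int d\xi'\,u'/\xi_>$. Splitting Eq. (11) at $|\ln y|=1$ gives $c\bar u-Cu\le\mathcal Ku\le C\bar u$. Together with $\mathcal Ku\ge u/10$, this shows $\mathcal Ku\asymp\bar u$.

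Since $|\tilde P|=g(k_1)k_1/(qk_2)$, Eq. (19) gives
$$q\,|\tilde h(q)|\le3\int d^2k\,\frac{k\,g(k)}{|q-k|}\le C\int_0^\infty\frac{dk\;u(k^2)}{\max(k,q)}\le C\sqrt{m\,\bar u(q^2)}.$$
The last step is the Cauchy-Schwarz inequality. This is the second part of Eq. (21).

## C The color factor

Write $\phi=\phi^a|a\rangle$, and regard $\rho^b(k)\phi^a$ as carrying two adjoint indices $(b,a)$. Consider the matrices
$$\mathsf M_{ba,b'a'}=(T^bT^{b'})_{aa'},\qquad\mathsf M'_{ba,b'a'}=(T^{b'}T^b)_{aa'} .$$
Let $\langle\cdot\rangle$ denote their expectation value in this vector, integrated with $g(k)$. The left side of Eq. (22) is $\langle\mathsf M\rangle$, and $\langle1\rangle=\langle\phi,V\phi\rangle$.

The matrix $\mathsf M$ is $N$ times the projector on the antisymmetric adjoint. The matrix $\mathsf M'$ is $T_1\cdot T_2$ times the exchange of the two indices. Its only positive eigenvalues are $N/2$, on the antisymmetric adjoint, and $1$, on the largest symmetric representation (the $\mathbf{27}$ for $N=3$). With $\varkappa=2N/(N+2)$, it follows that
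$$(1-\varkappa)\,\mathsf M+\varkappa\,\mathsf M'\le\varkappa .$$

Because $g$ is even, $\langle\mathsf M-\mathsf M'\rangle$ involves only the commutator $[\rho^b(-k),\rho^{b'}(k)]=if^{bb'c}\rho^c(0)$. On an overall singlet, $T_z\cdot\rho(0)=-N$. Hence $\langle\mathsf M-\mathsf M'\rangle=\frac12N^2m\|\phi\|^2$, and
$$\langle\mathsf M\rangle\le\varkappa\,\big\langle\phi,\big(V+\tfrac12N^2m\big)\phi\big\rangle .$$

## D Commuting the charges with the resolvent

The charge algebra gives two forms of the same commutator:
$$\begin{aligned}{}[V,\rho^a(q)]&=if^{bac}\int d^2k\,\big[g(k)-g(k+q)\big]\,\rho^b(-k)\rho^c(k+q)\\&=2if^{bac}\int d^2k\,g(k)\,\rho^b(-k)\rho^c(k+q)-Nm\,\rho^a(q).\end{aligned} \tag{37}$$
In both, the left factor is absorbed using $\|V^{-1/2}D_g^\dagger\|\le1$.

For $q\le1$, use the first form. Since $\ln g$ is Lipschitz, $|g(k)-g(k+q)|^2\le Cq^2g(k)g(k+q)$. Thus
$$\|V^{-1/2}[V,\rho(q)]\zeta\|\le Cq\,\|V^{1/2}\zeta\|. \tag{38}$$
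For $q>1$, the second form gives
$$\|X^{-1/2}[V,\rho(q)]\zeta\|^2\le C\int d^2k\,g(k)\,\|\rho(k+q)\zeta\|^2+C\|\rho(q)\zeta\|^2 .$$

Each of the three weights $c$ in Eq. (23) has the following properties:

- $g\le Cc$;
- $c(k')\le Cc(k)$ for $k'\ge k/2$;
- $\int d^2k\,\min(1,k^2)\,c\le C$.

For $c=\mathcal Kg\asymp\bar u/\xi$, they hold because $\bar u$ decreases, $\xi\bar u$ increases, and $u\le C\min(\xi,\xi^{-1/2})$.

Splitting the convolution at $q=k/2$ then gives $\int_{q>1}d^2q\,c(q)\,g(k-q)\le Cc(k)$. Integrating the two commutator bounds with $c(q)$ yields
$$\|X^{-1/2}[X,D_c]\zeta\|\le C\|D_c\zeta\|.$$
Eq. (23) follows from $D_cR-RD_c=R[X,D_c]R$ and $\|RX^{1/2}\|\le s^{-1/2}$.

## E The inverse size of the projectile

Here $V=V^{(1/2)}$ and $G\propto|x|+|y|-|x-y|$. In Eq. (12), replace the kernel by
$$F(x,y)=\frac{2x^2}{x^2+y^2}\,G(x,y)\,\big(K(y)-K(x)\big).$$
The change is symmetric and vanishes on the diagonal, so $\delta V=\mathcal B[F]$ still holds. Moreover $F(0,y)=0$.

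One may therefore write $F(x,y)=\int d^2k\,(e^{ik\cdot x}-1)\hat F(k,y)$. The factor $e^{ik\cdot(x-z)}-1$ vanishes on the new gluon. Acting on an emitted singlet, it thus produces the full charge $\rho(k)$ that enters $V_+$, up to a phase.

Let $\|F_y\|_*^2=\int d^2k\,k^3|\hat F(k,y)|^2$ be the $H^{3/2}$ seminorm in the first argument. The Cauchy-Schwarz inequality and color conservation give
$$|\langle\phi,\delta V\psi\rangle|^2\le\langle\phi,V_+\phi\rangle\,\Big\langle\psi,\,-\frac N2\sum_{i,j}T_i\cdot T_j\int_z\|F_{x_i-z}-F_{x_j-z}\|_*^2\;\psi\Big\rangle. \tag{39}$$

For fixed $y\ne0$, both $F$ and $\nabla_yF$ have finite seminorm. Their singularities at $x=0$ and $x=y$ are homogeneous of degree at least one. At large $x$ they are smooth and asymptotically homogeneous of degree zero.

Since $F$ is jointly homogeneous of degree zero and covariant under rotations,
$$\|F_y\|_*^2\propto|y|^{-1},\qquad\|\nabla_yF_y\|_*^2\propto|y|^{-3}.$$
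The $z$ integral in Eq. (39) therefore converges. By scaling, it is a constant times $|x_i-x_j|$. The second factor in Eq. (39) is then $\theta\langle\psi,V\psi\rangle$ with $\theta<\infty$, which is the bound used for Eq. (27).

## References

[1] I. Balitsky, Nucl. Phys. B463 (1996) 99.

[2] J. Jalilian-Marian, A. Kovner, A. Leonidov and H. Weigert, Phys. Rev. D59 (1998) 014014; E. Iancu, A. Leonidov and L. McLerran, Nucl. Phys. A692 (2001) 583.

[3] H. Weigert, *Unitarity at small Bjorken x*, Nucl. Phys. A703 (2002) 823, hep-ph/0004044.

[4] A. Kovner and M. Lublinsky, Nucl. Phys. A779 (2006) 220.

[5] E. Levin and K. Tuchin, Nucl. Phys. B573 (2000) 833.

[6] Yu. V. Kovchegov, Phys. Rev. D60 (1999) 034008.

[7] E. Iancu and A. H. Mueller, Nucl. Phys. A730 (2004) 494.

[8] E. Iancu and L. McLerran, Phys. Lett. B510 (2001) 145.

[9] Yu. V. Kovchegov, J. Kuokkanen, K. Rummukainen and H. Weigert, arXiv:0812.3238.

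[10] E. Iancu and D. N. Triantafyllopoulos, arXiv:1112.1104.

[11] K. Rummukainen and H. Weigert, hep-ph/0309306; M. Alvioli, G. Soyez and D. N. Triantafyllopoulos, arXiv:1212.1656.

[12] T. Lappi and D. N. Triantafyllopoulos, arXiv:2604.26123.

[13] L. McLerran and R. Venugopalan, Phys. Rev. D49 (1994) 2233, 3352.

[14] L. V. Gribov, E. M. Levin and M. G. Ryskin, Phys. Rept. 100 (1983) 1; A. H. Mueller and D. N. Triantafyllopoulos, Nucl. Phys. B640 (2002) 331.

[15] A. H. Mueller, Phys. Lett. B523 (2001) 243.

[16] S. Caron-Huot, arXiv:1501.03754.

[17] N. Armesto, F. Dominguez, A. Kovner, M. Lublinsky and V. Skokov, arXiv:1901.08080.

[18] E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP 45 (1977) 199; I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.

[19] J. Greensite, Prog. Part. Nucl. Phys. 51 (2003) 1.

[20] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields 80 (1988) 169.

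[21] A. Kovner and U. A. Wiedemann, hep-ph/0112140.
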